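\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OK}{{\mathcal O}_{\K}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Card}{{\rm Card}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Linear independence of $p$-adic and complex values of $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(z)=\sum_{k\ge0}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$. Let $v$ be any place of $\K$, and $\alpha\in\K$ any non-zero point of the open $v$-adic disk of convergence of $F$. We study the $\K$-vector space spanned in $\K_v$ by the sums $\sum_{k\ge0}A_k\alpha^k/(k+n)^s$, with $n\ge1$ and $0\le s\le S$. When $v$ is finite, we prove that its dimension is $\gg\sqrt S/\log S$. Even for $p$-adic polylogarithms, this dimension does not seem to have been known to be unbounded. When $v$ is infinite, we obtain $\gg(S/\log S)^{2/3}$ instead of the bound $\gg\log S$ of Fischler and Rivoal. The proof combines interpolation determinants, a zero estimate for difference systems, and the arithmetic of recurrences attached to $G$-operators.
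\end{abstract}

\section{Introduction}

Following Siegel, a power series $F(z)=\sum_{k=0}^\infty A_kz^k$ with algebraic coefficients is called a $G$-function when, for some $C>0$:

1. The house of $A_k$ (the largest modulus of its conjugates) is at most $C^{k+1}$.

2. The numbers $A_0,\ldots,A_k$ have a common denominator at most $C^{k+1}$.

3. $F$ is annihilated by a non-zero element of $\Qbar[z,\frac d{dz}]$.

\noindent Typical examples are the polylogarithms $\Li_s(z)=\sum_{k\ge1}z^k/k^s$ and the hypergeometric series ${}_{r+1}F_r$ with rational parameters.

Let $\K$ be a number field containing the $A_k$'s, and $v$ a place of $\K$. We normalize $|\cdot|_v$ so that it extends the usual or the $p$-adic absolute value of $\Q$. If $F$ is not a polynomial, the first two conditions and the product formula show that its $v$-adic radius of convergence $R_v$ satisfies $0<R_v<\infty$. Thus a $G$-function has values in every completion $\K_v$, and the same Diophantine questions arise at all places.

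Results on these values are of two kinds. In the first kind, the functions are fixed and the point is very close to $0$. The general theorems of Bombieri \cite{bombieri} and Andr\'e \cite{andre} are of this kind, and they cover finite and infinite places alike. In the second kind, the point is fixed and the number of functions grows. For polylogarithms, such results go back to Rivoal \cite{rivoal} and Marcovecchio \cite{marco}. To state the general one, put
$$
F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}z^{k+n}.
$$
For $\alpha\in\K$ with $0<|\alpha|_v<R_v$, let $\Phi^v_{\alpha,S}\subset\K_v$ be the $\K$-vector space spanned by the $v$-adic sums $F_n^{[s]}(\alpha)$, $n\ge1$, $0\le s\le S$.

\begin{theo}[Fischler--Rivoal \cite{FR}]\label{thFR}
If $F$ is not a polynomial and $v$ is infinite, then
$$
\frac{1+o(1)}{[\K:\Q]C(F)}\log S\le\dim_\K\Phi^v_{\alpha,S}\le\ell_0S+\mu,
$$
where $C(F)>0$ and the integers $\ell_0$, $\mu$ depend only on $F$.
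\end{theo}

This was extended to points outside the complex disk of convergence in \cite{FR2}, and to rational shifts of $n$ by Lepetit \cite{lepetit}. In both cases the lower bound remains logarithmic. For polylogarithms more is known.

\begin{theo}[Fischler \cite{fischler}]\label{thF}
Let $\alpha\in\Qbar\subset\C$, with $|\alpha|\le1$ and $\alpha\ne0,1$. For $S$ large enough, $1,\Li_1(\alpha),\ldots,\Li_S(\alpha)$ span over $\Q(\alpha)$ a space of dimension at least $\frac{0.26}{[\Q(\alpha):\Q]}\sqrt{S/\log S}$.
\end{theo}

Mistiaen \cite{mistiaen} has recently obtained the same order of growth for polylogarithms with periodic coefficients, also outside the unit disk.

All these results of the second kind concern infinite places. There are $p$-adic ones for Hurwitz zeta values and $L$-values, due to Bel \cite{belL} and Sprang \cite{sprang}. However, the results we know on $p$-adic polylogarithms in their disk of convergence \cite{bel,DHK,HK} are of the first kind: they require $\alpha$ to be small in terms of the weight. Our main result removes from Theorem \ref{thFR} the assumption that $v$ is infinite. It also sharpens the lower bound when $v$ is infinite. We denote by $\chi$ the least order of a non-zero linear recurrence with polynomial coefficients satisfied by $A_k$ for all large $k$.

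\begin{theo}\label{main}
Assume that $F$ is not a polynomial. Let $v$ be any place of $\K$, and let $\alpha\in\K$ satisfy $0<|\alpha|_v<R_v$. There exists $c>0$ such that for any $S\ge2$,
\begin{align}
\dim_\K\Phi^v_{\alpha,S}&\ge\frac{c}{[\K:\Q]}\,\frac{\sqrt S}{\log S}&&\text{if $v$ is finite,}\label{eqfin}\\
\dim_\K\Phi^v_{\alpha,S}&\ge c\,\Big(\frac{S}{[\K:\Q]\log S}\Big)^{2/3}&&\text{if $v$ is infinite.}\label{eqinf}
\end{align}
The same $c$ is valid for every finite extension of $\K$ and every place above $v$. Moreover, in both cases $\dim_\K\Phi^v_{\alpha,S}\le\chi S+O(1)$.
\end{theo}

The bound \eqref{eqinf} has a larger exponent than Theorem \ref{thF}, and holds for every non-polynomial $G$-function. In the upper bound we have $\chi\le\ell_0$, and this inequality can be strict. As to \eqref{eqfin}, even the following special case seems to be new, including its qualitative part.

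\begin{coro}\label{coro}
Let $p$ be a prime, and let $\alpha\in\overline{\Q}_p$ be an algebraic number with $0<|\alpha|_p<1$. There exists $c>0$ such that, for $S$ large enough, at least $c\sqrt S/\log S$ of the $p$-adic numbers $\Li_1(\alpha),\ldots,\Li_S(\alpha)$ are linearly independent over $\Q(\alpha)$. In particular, $\sum_{k\ge1}p^k/k^s\in\Q_p$ is irrational for infinitely many $s$.
\end{coro}

One expects the dimension to grow linearly with $S$. We do not prove this at any place; see \S\ref{secrem}.

\medskip

Let us describe the proof. Up to simple factors, the numbers $F_n^{[s]}(\alpha)$ with $s\ge1$ are the Taylor coefficients at the positive integers of
$$
\phi(t)=\sum_{k=0}^\infty\frac{A_k\alpha^k}{k+t}.
$$
We consider the functions
\begin{equation}\label{eqaux}
P(t)\Big(\frac d{dt}\Big)^i\big(\Pi_a(t)\phi(at+b)\big),
\end{equation}
where $a$ is at most a parameter $q$, and $P$, $\Pi_a$ are polynomials of degree $O(qn)$. We form the matrix of their first Taylor coefficients at $n$ consecutive integers, with $n\to\infty$. If the dimension $d$ is small, a zero estimate and the product formula provide a minor of order $K\asymp Sn$ which is at least $\exp(-O(Kdqn\log S))$. On the other hand, such a minor is at most $\exp(O(Kqn)-K^2/6)$, essentially because the functions \eqref{eqaux} are analytic. This gives $S\ll dq\log S$.

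At a finite place the last step meets an obstacle. The poles $-k$ of $\phi$ are in general dense in $\Z_p$, so that $\phi$ is analytic on no disk around an integer. We take $a=q$ to be a power of $p$. Then only the poles with $q\mid k+b$ remain in $\Z_p$, and their residues decrease $q$ times faster. We can afford to cancel about $qn$ of them by a factor of $\Pi_a$. The function \eqref{eqaux} is then analytic up to an error $\exp(-\gamma q^2n)$ with $\gamma>0$, which is enough if $q\asymp\sqrt S$.

Several ingredients come from earlier work. The arithmetic of the recurrence satisfied by $\phi$ is taken from \cite{FR}. Three ideas are due to Fischler \cite{fischler} in the case of polylogarithms: differentiating with respect to $t$, removing the large denominators (he does so by differentiating in $z$, which corresponds to our factor $\Pi_a$), and bounding the remaining ones by $S^{O(n)}$. Interpolation determinants were introduced by Laurent \cite{laurent}. Our zero estimate adapts Shidlovsky's argument \cite{shid} to difference equations; see \cite{bertrand} for the $q$-difference case. Rescaled series, and powers of $p$ growing with the weight, are used in other ways in \cite{FSZ} and \cite{sprang} respectively.

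\medskip

In \S\ref{secex} we give examples and deduce Corollary \ref{coro}. In \S\ref{secdet} we prove the inequality that replaces a linear independence criterion. Recurrences are studied in \S\ref{secrec}, where the upper bound is proved. The lower bounds are proved in \S\ref{secproof}, apart from an analytic estimate postponed to \S\ref{secan}. We comment on the exponents in \S\ref{secrem}.

\section{Examples}\label{secex}

By Lemma \ref{lemup} below, only the indices $n\le\chi$ matter. More precisely, for $S$ large enough and with a smaller $c$, the bounds \eqref{eqfin} and \eqref{eqinf} hold for the span of the $F_n^{[s]}(\alpha)$ with $1\le n\le\chi$ and $1\le s\le S$.

Let $a_1,\ldots,a_{r+1},b_1,\ldots,b_r$ be rational numbers, none of which is an integer $\le0$. The corresponding hypergeometric series has $\chi=1$. Hence, at any place $v$ and for $0<|\alpha|_v<R_v$, these bounds apply to the numbers
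$$
\sum_{k=0}^\infty\frac{(a_1)_k\cdots(a_{r+1})_k}{k!\,(b_1)_k\cdots(b_r)_k}\,\frac{\alpha^k}{(k+1)^s},\qquad1\le s\le S.
$$
Integer parameters $a_i\ge2$, which are excluded in \cite[Corollary 1]{FR}, are allowed here. For instance $(1-z)^{-a}$, with an integer $a\ge2$, has $\ell_0=a$ and $\chi=1$.

For $r=0$ and $a_1=1$ we have $F_1^{[s]}=\Li_s$ and $R_v=1$, which proves Corollary \ref{coro}. Individual values may well be rational. In $\Q_2$ we have $\Li_1(2)=-\log(-1)=0$, and the identity $\Li_2(z)+\Li_2(\frac z{z-1})=-\frac12\log^2(1-z)$ gives $\Li_2(2)=0$.

If the $A_k$'s are integers, then $R_p\ge1$, so that \eqref{eqfin} applies to any non-zero $\alpha\in p\Z$. For the Ap\'ery numbers $A_k=\sum_j\binom kj^2\binom{k+j}j^2$ we have $\chi\le2$. Therefore, for any prime $p$, the $p$-adic numbers
$$
\sum_{k=0}^\infty\frac{A_kp^k}{(k+1)^s}\quad\text{and}\quad\sum_{k=0}^\infty\frac{A_kp^k}{(k+2)^s},\qquad1\le s\le S,
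$$
span a $\Q$-vector space of dimension $\gg\sqrt S/\log S$.

\section{A lower bound for determinants}\label{secdet}

From now on we put $D=[\K:\Q]$.

\begin{prop}\label{propdet}
Let $L\ge K\ge1$ and $X\ge2L$. Consider finitely many vectors $w_k\in\OK^L$ whose entries have house at most $X$, and let $V$ be their span over $\K_v$. Let $\Omega:\K_v^L\to\K_v^K$ and $\Xi:\K_v^K\to V\subset\K_v^L$ be linear maps with $\Omega\Xi={\rm Id}$. Assume that the entries of their matrices have absolute value at most $X$. Then there exist indices $k_1,\ldots,k_K$ such that
$$
|\det(\Omega w_{k_1},\ldots,\Omega w_{k_K})|_v\ge X^{-8DL}.
$$
\end{prop}

\begin{proof}
We may assume that $w_1,\ldots,w_r$ is a basis of $V$; then $K\le r\le L$. Let $\Delta$ be a non-zero minor of order $r$ of the matrix with these columns. It is an algebraic integer of house at most $r!X^r\le X^{2L}$. Considering its norm gives $|\Delta|_v\ge X^{-2DL}$, whether $v$ is finite or not.

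Write $w_k=\Xi\Omega w_k+w'_k$. The first term lies in the image of $\Xi$, which has dimension $K$. The second lies in $V\cap\ker\Omega$, which has dimension $r-K$, and its entries are bounded by $X+KLX^3\le X^5$. Expand $\Delta$ by multilinearity. A non-zero term has exactly $K$ columns of the first type, say with indices $k_1,\ldots,k_K$. It is the product of $\det(\Omega w_{k_1},\ldots,\Omega w_{k_K})$ and of a determinant of order $r$ whose entries are entries of $\Xi$ or of the $w'_k$. Since $2^rr!X^{5r}\le X^{6L}$, we obtain
$$
X^{-2DL}\le|\Delta|_v\le X^{6L}\max|\det(\Omega w_{k_1},\ldots,\Omega w_{k_K})|_v,
$$
and the proposition follows.
\end{proof}

\section{Linear recurrences associated with $\phi$}\label{secrec}

\subsection{Setting and statements}

We keep the assumptions of Theorem \ref{main}, and put $A_k=0$ for $k<0$. Let $\K_0\subset\K$ be the field generated by $\alpha$ and the $A_k$'s. The letters $c_0,c_1,\ldots$ denote positive constants that depend only on $F$, $\alpha$ and the restriction of $v$ to $\K_0$.

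We use the following facts from \cite[\S4, Lemmas 1 and 2]{FR}, applied to a differential operator of minimal order $\mu$ annihilating $F$. They rest on the theorems of Andr\'e, Chudnovsky and Katz. There exist integers $\ell,m\ge1$ and polynomials $Q_0,\ldots,Q_\ell\in\K_0[X]$ of degree at most $\mu$ such that:
\begin{itemize}
\item[(a)] $\sum_{j=0}^\ell Q_j(k)A_{k-j}=0$ for any $k\in\Z$.
\item[(b)] $Q_0$ and $Q_\ell$ have degree $\mu$ and rational roots, and $Q_0(-u)Q_\ell(-u)\ne0$ for any integer $u\ge m$.
\item[(c)] The recurrence $\sum_{j=0}^\ell Q_j(-u)y(u+j)=0$, $u\ge m$, has a basis of $\K_0$-valued solutions $y_1,\ldots,y_\ell$ whose casoratian $W(u)$ never vanishes. The series $\sum_uy_i(u)z^u$ and $\sum_uz^u/W(u)$ are $G$-functions.
\end{itemize}
The integer $\ell_0$ of \cite{FR} is at least $\ell$ by definition, so that $\chi\le\ell\le\ell_0$.

For an integer $u\ge1$, termwise expansion gives
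$$
\phi(u+x)=\alpha^{-u}\sum_{s\ge0}F_u^{[s+1]}(\alpha)(-x)^s\in\K_v[[x]].
$$
When $v$ is finite, identities involving $\phi$ are understood as identities between such formal series.

Put $\eta_r=\sum_kk^rA_k\alpha^k\in\K_v$. Suppose that $\sum_jP_j(k)A_{k-j}=0$ for all $k\in\Z$, where the $P_j$ are polynomials of degree at most $e$. Then
\begin{equation}\label{eqrec}
\sum_j\alpha^jP_j(-t)\phi(t+j)=\sum_j\sum_kA_k\alpha^{k+j}\,\frac{P_j(-t)-P_j(k+j)}{t+k+j}.
\end{equation}
The right-hand side is a combination of $\eta_0,\ldots,\eta_{e-1}$ whose coefficients are polynomials in $t$ of degree less than $e$.

We apply this to (a). With $Y(t)={}^t(\phi(t),\ldots,\phi(t+\ell-1))$ and $\eta={}^t(\eta_0,\ldots,\eta_{\mu-1})$, we get
$$
Y(t+1)=M(t)Y(t)+B(t)\eta .
$$
The entries of $M$ and $B$ lie in $\K_0(t)$, and have degree $\le0$ and denominator $Q_\ell(-t)$. Moreover $\det M(t)=\pm\alpha^{-\ell}Q_0(-t)/Q_\ell(-t)$. By iteration, for $h\ge0$,
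\begin{equation}\label{eqiter}
Y(t+h)=M_h(t)Y(t)+B_h(t)\eta,
\end{equation}
where
$$
M_h(t)=M(t+h-1)\cdots M(t),\qquad B_h(t)=\sum_{k=0}^{h-1}M_{h-1-k}(t+k+1)B(t+k).
$$
The entries of $M_h$ and $B_h$ have degree $\le0$ and denominator $\prod_{k=0}^{h-1}Q_\ell(-t-k)$.

The first lemma contains the upper bound of Theorem \ref{main}.

\begin{lem}\label{lemup}
There exists $e\ge1$ such that, for any $S$, the space $\Phi^v_{\alpha,S}$ is contained in the $\K$-span of $\eta_0,\ldots,\eta_{e-1}$ and of the $F_n^{[s]}(\alpha)$ with $1\le n\le\chi$, $1\le s\le S+e$.
\end{lem}

The next two lemmas are needed for the zero estimate. We write $\partial=d/dt$.

\begin{lem}\label{lemind}
Let $\cA$ be a finite set of positive integers, with only one element if $v$ is finite. There exists $b_0\in\{0,\ldots,\ell-1\}$ with the following property. If finitely many polynomials $P_{a,i}\in\K_v[t]$ are not all zero, then
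$$
f(t)=\sum_{a\in\cA}\sum_{i\ge0}P_{a,i}(t)\,\partial^i\big(\phi(at+b_0)\big)
$$
is non-zero at infinitely many positive integers.
\end{lem}

\begin{lem}\label{lemstab}
Let $\cM$ be a $\K(t)$-vector space with a given finite basis. Let $\tau:\cM\to\cM$ be an additive bijection such that $\tau(Pf)=P(t+1)\tau f$ for all $P\in\K(t)$ and $f\in\cM$. There exists $\kappa$ such that every $\tau$-stable subspace of $\cM$ is defined by linear equations whose coefficients are polynomials of degree at most $\kappa$.
\end{lem}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lemup}]
Take a recurrence $\sum_{j=0}^\chi P_j(k)A_{k-j}=0$ with $P_\chi\ne0$. After multiplication by a polynomial, it holds for all $k\in\Z$. Let $e\ge1$ bound the degrees of the $P_j$. Let $V(u,\sigma)$ be spanned by $\eta_0,\ldots,\eta_{e-1}$ and by the coefficients of $x^s$, $s<\sigma$, in the series $\phi(u+b+x)$, $0\le b<\chi$. If $P_\chi$ vanishes to order $e_u\ge0$ at $-u$, then \eqref{eqrec} at $t=u+x$ yields $V(u+1,\sigma)\subset V(u,\sigma+e_u)$. Since $\sum_ue_u\le e$, we have $V(u,S)\subset V(1,S+e)$ for all $u\ge1$. Finally $F_n^{[0]}(\alpha)=\alpha^n\eta_0$.
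\end{proof}

\begin{proof}[Proof of Lemma \ref{lemind}]
Let $i$ be the largest index for which some $P_{a,i}$ is non-zero.

Assume first that $v$ lies above $p$, and write $\cA=\{q\}$. By (a), $\ell$ consecutive coefficients $A_k$ of large index cannot all vanish, since $F$ is not a polynomial. So there exists $b_0<\ell$ such that $A_{qk'-b_0}\ne0$ for infinitely many $k'$. Choose such a $k'$ with $P_{q,i}(-k')\ne0$, and put $k_0=qk'-b_0$. We evaluate $f$ at $j=p^h-k'$ and let $h\to\infty$.

We have $qj+b_0+k=qp^h+k-k_0$. For $k\ne k_0$,
$$
|qp^h+k-k_0|_p^{-1}\le2|k-k_0|,
$$
where the right-hand side is an ordinary absolute value. Indeed, assume that $p^h>k_0$. If $p^h\nmid k-k_0$, the two integers have the same valuation. Otherwise $k-k_0\ge p^h$, and the left-hand side is at most $(q+1)(k-k_0)$; so the inequality holds in all cases once the factor $2$ is replaced with $q+1$, which is all we need. Hence the terms $k\ne k_0$ give a contribution to $f(j)$ which is bounded as $h\to\infty$. The term $k=k_0$ gives a contribution of absolute value $\asymp p^{h(i+1)}$, because $P_{q,i}(j)\to P_{q,i}(-k')\ne0$. Thus $|f(j)|_v\to\infty$.

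Assume now that $v$ is infinite, and take $b_0=0$. The function $f$ is meromorphic on $\C$, and holomorphic with polynomial growth on ${\rm Re}\,t\ge1$. If it vanishes at all large integers, then $f=0$ by Blaschke's condition in a half-plane, since $\sum1/j$ diverges. Let $a$ be minimal with $P_{a,i}\ne0$. For $y=k/a$, the coefficient of $(t+y)^{-i-1}$ in the Laurent expansion of $f$ at $-y$ is
$$
(-1)^ii!\sum_{a'\in\cA,\ a'\ge a,\ a'y\in\Z}\frac{P_{a',i}(-y)}{a'}A_{a'y}\alpha^{a'y}.
$$
Put $\varrho=|\alpha|_v/R_v\in(0,1)$, and let $k\to\infty$ along a sequence such that $|A_k\alpha^k|_v^{1/k}\to\varrho$. The term $a'=a$ has modulus $\varrho^{k+o(k)}$, and the others are at most $\varrho^{k+k/a+o(k)}$. So $f$ has poles, and $f\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemstab}]
A stable subspace of dimension $r\ge1$ gives a line in $\bigwedge^r\cM$, spanned by a vector $y$ such that $\tau y=\lambda y$ with $\lambda\in\K(t)^*$. Replacing $y$ with $uy$ multiplies $\lambda$ by $u(t+1)/u(t)$. Fix representatives of $\K(t)^*$ modulo the subgroup of these quotients. Call $y\ne0$ normalized if $\tau y=\lambda y$ for one of these representatives $\lambda$.

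Let $y_1,\ldots,y_k$ be a maximal $\K(t)$-independent family of normalized vectors, with $\tau y_i=\lambda_iy_i$. Any normalized $y$ can be written $\sum u_iy_i$, and applying $\tau$ gives $\lambda u_i(t)=\lambda_iu_i(t+1)$. If $u_i\ne0$, this forces $\lambda=\lambda_i$ and then $u_i\in\K$. So $y\in\K y_1+\cdots+\K y_k$. After multiplication by a fixed polynomial, its coordinates are therefore polynomials of bounded degree. The subspace is defined by the equation $f\wedge y=0$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $S\ge8\mu$ and $I=2\lfloor S/4\rfloor$, so that $I\ge4\mu$ and $S/4\le I\le S/2$. We put
$$
\Psi=\Phi^v_{\alpha,S}+\K\eta_0+\cdots+\K\eta_{\mu-1},\qquad d=\dim_\K\Psi.
$$
We fix a basis $\omega_1,\ldots,\omega_d$ of $\Psi$, to which the coordinates of elements of $\Psi$ will refer. We also fix an integer $q\ge1$ and a set $\cA$ as follows.
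\begin{itemize}
\item If $v$ is infinite, $q$ is arbitrary and $\cA=\{1,\ldots,q\}$.
\item If $v$ lies above $p$, then $\cA=\{q\}$, where $q$ is a power of $p$ such that
\begin{equation}\label{eqq}
Gq^2\ge I\log p,\qquad G=\tfrac12\log(R_v/|\alpha|_v).
\end{equation}
\end{itemize}
Both lower bounds will follow from the next statement.

\begin{prop}\label{propmain}
If $d\le q\,\Card\cA$, then $S\le c_0\,D\,d\,q\log S$.
\end{prop}

In its proof, $n$ is an integer which is large enough in terms of all the data above. A quantity is called \emph{bounded} if it is bounded as $n\to\infty$; the bound may depend on $S$, $q$, $\K$ and the $\omega_i$.

\subsection{Auxiliary functions}\label{subaux}

Put $N=4qn$ and $\cJ=\{3n+1,\ldots,4n\}$. For $a\in\cA$, let
$$
\Pi(t)=\frac1{N!^\mu}\prod_{k=1}^NQ_\ell(k-t),\qquad\Lambda(t)=\frac{t(t+1)\cdots(t+N-1)}{N!},\qquad\Pi_a(t)=\Lambda(t)\Pi(at).
$$
The polynomial $\Pi_a$ has degree $N_0=(\mu+1)N$. If $Q_\ell(X)=\gamma_\ell\prod_{i=1}^\mu(X-\beta_i)$, then
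\begin{equation}\label{eqPi}
\Pi(t)=\gamma_\ell^N\prod_{i=1}^\mu\binom{N-t-\beta_i}N .
\end{equation}
In particular $\Pi_a$ vanishes to order at most $\mu$ at any positive integer.

The functions $\partial^i(\phi(at+b))$ may satisfy linear relations, so we treat them as symbols. Consider the $\K(t)$-vector space with basis
$$
e_{a,b,i}\quad(a\in\cA,\ 0\le b<\ell,\ i\ge0),\qquad\eps_r\quad(0\le r<\mu).
$$
An element $f$ is \emph{regular} at an integer $j\ge m$ if its coordinates in this basis have no pole at $j$. We then define $f(j+x)\in\K_v[[x]]$ by substituting $\partial^i(\phi(at+b))$ for $e_{a,b,i}$, $\eta_r$ for $\eps_r$, and $j+x$ for $t$.

We extend $\partial$ to this space by Leibniz' rule, with $\partial e_{a,b,i}=e_{a,b,i+1}$ and $\partial\eps_r=0$. Let $\mathbf e_a$ and $\boldsymbol\eps$ be the columns formed by the $e_{a,b,0}$ and by the $\eps_r$. Following \eqref{eqiter}, we define an additive map $\tau$ by $\tau(Pf)=P(t+1)\tau f$ and
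$$
\tau\mathbf e_a=M_a(at)\mathbf e_a+B_a(at)\boldsymbol\eps,\qquad\tau e_{a,b,i}=\partial^i\tau e_{a,b,0},\qquad\tau\eps_r=\eps_r .
$$
It commutes with $\partial$. Its matrix is block triangular, and by (b) it is regular and invertible at every integer $j\ge m$. Hence, for such $j$, $f$ is regular at $j+1$ if and only if $\tau f$ is regular at $j$, and then
\begin{equation}\label{eqshift}
(\tau f)(j+x)=f(j+1+x).
\end{equation}

Let $\cM$ be spanned by the $\eps_r$ and the $e_{a,b,i}$ with $i<I$, and let $\rho=\dim\cM$. Define $\cM^-$ in the same way with $i<I/2$. The map $\tau$ is bijective on both spaces. Note that $\cM$, $\cM^-$ and $\tau$ do not depend on $n$. If $f\in\cM$ is regular at $j$ and $s<I$, then the coefficient $f_{j,s}$ of $x^s$ in $f(j+x)$ belongs to $\Psi$, because $2I\le S$.

The $\eps_r$ and the elements
$$
\psi_{a,b,i}=\partial^i(\Pi_ae_{a,b,0}),\qquad i<I,
$$
form a second basis of $\cM$. Let $\cE$ be the $\K[t]$-module they generate. For $f=\sum P_{a,b,i}\psi_{a,b,i}+\sum P_r\eps_r\in\cM$, we put
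$$
\deg f=\max(\deg P_{a,b,i},\ \deg P_r-N_0),
$$
and we let $\cE(T)=\{f\in\cE:\deg f\le T\}$. We call \emph{auxiliary functions} the elements
$$
\binom tk\psi_{a,b,i}\quad(0\le k\le2N),\qquad\binom tk\eps_r\quad(0\le k\le2N+N_0).
$$
They form a $\K$-basis of $\cE(2N)$.

\subsection{Arithmetic bounds}

We say that a finite family of algebraic numbers has \emph{size at most $X$} if, after multiplication by a common positive integer $\le X$, its members become algebraic integers of house at most $X$. We recall that
\begin{equation}\label{eqbin}
\Big|\binom\beta k\Big|\le2^{|\beta|+k}\quad(\beta\in\C),\qquad{\rm den}(\beta)^{2k}\binom\beta k\in\Z\quad(\beta\in\Q).
\end{equation}
The following lemma is a variant of \cite[Lemma 2]{fischler}.

\begin{lem}\label{lempol}
Consider finitely many pairs $(P,t_0)$, with $P\in\K[t]$ of degree at most $T$ and $t_0\in\Z$. Assume that the family of all values $P(t_0+k)$, $0\le k\le T$, has size at most $X$. Then the family of all $P^{(s)}(t_0)$, $0\le s\le S$, has size at most $S!\,2^{T+1}4^{T(1+\log S)}X$.
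\end{lem}

\begin{proof}
Let $\delta\le X$ be the common multiplier. By Newton's formula, $\delta P(t_0+x)=\sum_{k\le T}\lambda_k\binom xk$, where $\lambda_k\in\OK$ has house at most $2^kX$. Since $|\binom xk|\le1$ for $|x|\le1$, Cauchy's inequality bounds the house of $\delta P^{(s)}(t_0)$ by $s!\,2^{T+1}X$.

The $s$-th derivative of $\binom xk$ at $0$ is the coefficient of $y^k$ in $\log^s(1+y)$. This is a sum of terms $\pm1/(k_1\cdots k_s)$, with positive integers $k_i$ of sum $k\le T$. If they are arranged in decreasing order, then $k_i\le T/i$. So $\prod_{i=1}^S{\rm lcm}(1,\ldots,\lfloor T/i\rfloor)$ is a common denominator of these terms. It is at most $4^{T(1+\log S)}$.
\end{proof}

\begin{lem}\label{lemsize}
The coordinates of all the numbers $f_{j,s}$, where $f$ is an auxiliary function, $j\in\cJ$ and $s<I$, form a family of size at most $\exp(c_1N\log S)$.
\end{lem}

\begin{proof}
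Let $0\le h\le N$. The polynomial $\Pi(t+h)$ is divisible by $\prod_{k=0}^{h-1}Q_\ell(-t-k)$. Hence the entries of
\begin{equation}\label{eqpolmat}
\Pi(t+h)M_h(t)\quad\text{and}\quad\Pi(t+h)B_h(t)
\end{equation}
are polynomials of degree at most $\mu N$. We first bound their values at integers.

Let $U(u)=(\alpha^{-u-b}y_i(u+b))_{0\le b<\ell,\,1\le i\le\ell}$. Then $U(u+1)=M(u)U(u)$ for $u\ge m$, so that
$$
M_h(u)=U(u+h)U(u)^{-1},\qquad B_h(u)=\sum_{k=0}^{h-1}U(u+h)U(u+k+1)^{-1}B(u+k).
$$
For $m\le u\le m+N_0$, the numbers $\Pi(u)$ and the entries of $U(u)^{\pm1}$ and $B(u)$ form a family of size at most $c_2^N$. For $\Pi$ this follows from \eqref{eqPi} and \eqref{eqbin}. For $U^{\pm1}$ it follows from (c), and for $B$ from the rationality of the roots of $Q_\ell$. Therefore the values of all the polynomials \eqref{eqpolmat} at $m,m+1,\ldots,m+\mu N$ form a family of size at most $c_3^N$.

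By Lemma \ref{lempol}, their derivatives of order $\le S$ at $m$ form a family of size at most $\exp(c_4N\log S)$. The same lemma gives a bound of this form for the derivatives, at the points of $\cJ$, of $\Lambda$ and of the $\binom tk$ with $k\le2N+N_0$.

Now let $a\in\cA$, $j\in\cJ$ and $h=aj-m\in[0,N]$. By \eqref{eqiter},
$$
\Pi(aj+ax)Y(aj+ax)=\Big[\Pi(t+h)M_h(t)Y(t)+\Pi(t+h)B_h(t)\eta\Big]_{t=m+ax}.
$$
The series $Y(m+ax)$ and the vector $\eta$ do not depend on $n$. By Leibniz' rule, each coordinate of $f_{j,s}$ is thus a sum of a bounded number of terms. Each term is the product of at most three of the derivatives above and of an element of a finite subset of $\K$ independent of $n$. The lemma follows.
\end{proof}

\subsection{A zero estimate}

Put $s_0=I/2+\mu\le3I/4$.

\begin{prop}\label{propzero}
Assume that $d\le q\,\Card\cA$. For $n$ large enough, there exists a polynomial $\gamma(x)$ of degree less than $I$, with coefficients in $\Psi$, such that:

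$(i)$ $\gamma(0)\ne0$, and $|\gamma(0)|_v^{-1}$ is bounded. The coordinates of the coefficients of $\gamma$ are bounded for $|\cdot|_v$.

$(ii)$ For any $j\in\cJ$ and any $s$ with $s_0\le s<I$, there exists $f\in\cE(2N)$ such that, modulo $x^I$,
$$
f(j+x)\equiv x^s\gamma(x)\quad\text{and}\quad f(j'+x)\equiv0\ \text{ for all }j'\in\cJ\setminus\{j\}.
$$
\end{prop}

\begin{proof}
Let $\cZ$ be the $\K[t]$-module of all $f\in\cE$ such that $f(j+x)\equiv0\bmod x^I$ for every $j\in\cJ$. Put $\cZ(T)=\cZ\cap\cE(T)$, and let $\cW_T$ be its span over $\K(t)$.

\medskip
\noindent{\bf Step 1:} Some $\cW_T$ with $N\le T\le2N$ is stable under $\tau$.

The rational function $\varrho_a=\Pi_a(t+1)/\Pi_a(t)$ is a quotient of two polynomials of degree $\mu a+1$. We have
$$
\tau(\Pi_a\mathbf e_a)=\varrho_aM_a(at)\,\Pi_a\mathbf e_a+\varrho_aB_a(at)\,\Pi_a\boldsymbol\eps .
$$
The entries of the matrices $\varrho_aM_a(at)$ and $\varrho_aB_a(at)$ have degree $\le0$, and a common denominator $w$ of bounded degree. Applying $\partial^i$ with $i<I$ shows that $\deg\tau\psi_{a,b,i}\le0$ and $w^I\tau\psi_{a,b,i}\in\cE$.

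Put $\kappa_1=I(1+\deg w)$, which is bounded. If $f\in\cZ(T)$, then \eqref{eqshift} gives
$$
(t-4n)^Iw^I\tau f\in\cZ(T+\kappa_1).
$$
Hence $\tau\cW_T\subset\cW_{T+\kappa_1}$. The increasing sequence $\cW_{N+k\kappa_1}$, $0\le k\le\rho+1$, has two equal consecutive terms. For large $n$ this provides $T\in[N,2N]$ such that $\cW=\cW_T$ satisfies $\tau\cW\subset\cW$. Comparing dimensions gives $\tau\cW=\cW$.

\medskip
\noindent{\bf Step 2:} The codimension of $\cW$ is small.

The space $\cE(T)$ has dimension $\rho(T+1)+\mu N_0$ over $\K$. Its subspace $\cZ(T)$ is defined by the vanishing of $In$ elements of $\Psi$, so it has codimension at most $dIn$. Let $\rho'=\dim\cW$. The projection on $\rho'$ suitable coordinates in the basis $(\psi,\eps)$ is injective on $\cW$. Hence $\dim_\K\cZ(T)\le\rho'(T+1)+\mu N_0$. It follows that
\begin{equation}\label{eqcodim}
\rho-\rho'\le\frac{dIn}{T+1}<\frac{dI}{4q}\le\frac{I\,\Card\cA}4 .
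\end{equation}

\medskip
\noindent{\bf Step 3:} Construction of $\gamma$.

Let $b_0$ be given by Lemma \ref{lemind}. There are $I\,\Card\cA/2$ vectors $e_{a,b_0,i}$ with $i<I/2$. By \eqref{eqcodim}, their span meets $\cW$ non-trivially. We apply Lemma \ref{lemstab} to $\cM$ with the basis $(e,\eps)$, which does not depend on $n$. Together with Cramer's rule, it provides a non-zero element
$$
f_0=\sum_{a\in\cA}\sum_{i<I/2}P_{a,i}(t)\,e_{a,b_0,i}\in\cW,
$$
where the $P_{a,i}\in\K[t]$ have degree at most some $\kappa_2$ independent of $n$. We normalize $f_0$ so that the largest $v$-adic absolute value of a coefficient of the $P_{a,i}$ is $1$.

Consider the finite-dimensional $\K_v$-vector space of all families $(P_{a,i})$ of degree at most $\kappa_2$. By Lemma \ref{lemind}, the linear forms given by evaluation at the integers $j\ge m$ have no common non-trivial zero on it. The same is then true of those with $m\le j\le m'$, for some $m'$ independent of $n$. The maximum of their absolute values is a norm, and all norms on this space are equivalent. So there exists $j_0\in[m,m']$ such that $|f_0(j_0)|_v$ exceeds a positive number independent of $n$. We define $\gamma(x)$ to be the truncation of $f_0(j_0+x)$ modulo $x^I$. It satisfies $(i)$.

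\medskip
\noindent{\bf Step 4:} Proof of $(ii)$.

Let $j\in\cJ$ and $g=\tau^{j_0-j}f_0$. Then $g\in\cW\cap\cM^-$. By \eqref{eqshift}, $g$ is regular at $j$ and $g(j+x)=f_0(j_0+x)$. We have
$$
e_{a,b,i}=\sum_{k=0}^i\binom ik(1/\Pi_a)^{(i-k)}\psi_{a,b,k},
$$
and $\Pi_a$ vanishes to order at most $\mu$ at $j$. So the coordinates of $g$ in the basis $(\psi,\eps)$ have a common denominator $(t-j)^{s_0}w_1(t)$ with $w_1(j)\ne0$. By the Chinese remainder theorem, there exists $P\in\K[t]$ such that
$$
P\equiv(t-j)^s\bmod(t-j)^I,\qquad P\equiv0\bmod w_1\prod_{j'\in\cJ\setminus\{j\}}(t-j')^I .
$$
Since $s\ge s_0$, we have $Pg\in\cE\cap\cW$, and $Pg$ satisfies the congruences in $(ii)$.

It remains to lower its degree. Choose a basis $z_1,\ldots,z_{\rho'}$ of $\cW$ inside $\cZ(T)$, and write $Pg=\sum u_kz_k$ with $u_k\in\K(t)$. Let $[u_k]$ be the polynomial part of $u_k$, and put
$$
f=Pg-\sum_k[u_k]z_k=\sum_k(u_k-[u_k])z_k .
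$$
The first expression shows that $f\in\cE$ and that $f$ satisfies the same congruences as $Pg$. The second shows that $\deg f<T\le2N$.
\end{proof}

\subsection{Analytic estimate of the determinants}

Let $\cX=\cJ\times\{s_0,\ldots,I-1\}$ and $K=\Card\cX$, so that $In/4\le K\le In$. The next lemma is proved in \S\ref{secan}.

\begin{lem}\label{leman}
For $n$ large enough and any auxiliary functions $f^{1},\ldots,f^{K}$,
$$
\Big|\det\big(f^{k}_{j,s}\big)_{(j,s)\in\cX,\,1\le k\le K}\Big|_v\le\exp\big(c_5NK-K^2/6\big).
$$
\end{lem}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Let $L=dIn$ and $X=\exp(c_1N\log S)$, and let $\delta\le X$ be the multiplier given by Lemma \ref{lemsize}. To each auxiliary function $f$ we attach the vector of $\OK^L$ formed by the coordinates of the $\delta f_{j,s}$, for $j\in\cJ$ and $s<I$. Let $V$ be the span of these vectors over $\K_v$. Define $\Omega:\K_v^L\to\K_v^\cX$ by
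$$
\Omega\big((\xi_{j,s,i})\big)=\Big(\sum_{i=1}^d\xi_{j,s,i}\,\omega_i\Big)_{(j,s)\in\cX}.
$$
It maps the vector attached to $f$ to $(\delta f_{j,s})_{(j,s)\in\cX}$.

Define $\Gamma:\K_v^\cX\to\K_v^L$ as follows. It sends the basis vector of index $(j,s)$ to the vector which consists of the coordinates of the coefficients of $x^s\gamma(x)\bmod x^I$ at the point $j$, and of zeros at the other points. By Proposition \ref{propzero}$(ii)$, the image of $\Gamma$ lies in $V$. The matrices of $\Omega$ and $\Gamma$ are block diagonal with respect to $j$, with blocks of fixed dimensions and bounded entries. The blocks of $\Omega\Gamma$ are triangular, with $\gamma(0)$ on the diagonal. By Proposition \ref{propzero}$(i)$, the map $\Xi=\Gamma(\Omega\Gamma)^{-1}$ is therefore well defined and has bounded entries.

For large $n$, Proposition \ref{propdet} applies. Comparing it with Lemma \ref{leman}, and using $|\delta|_v\le X$, we get
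$$
X^{-8DL}\le X^K\exp(c_5NK-K^2/6).
$$
Since $K\le L$, this gives $K^2\le c_6DLN\log S$. Therefore
$$
(In/4)^2\le c_6D\cdot dIn\cdot4qn\log S .
$$
We divide by $In^2$ and recall that $I\ge S/4$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Lemma \ref{lemup}. Lemma \ref{lemind} shows that $\Phi^v_{\alpha,S}\ne\{0\}$ for $S\ge1$. By decreasing $c$ we may thus assume that $S\ge8\mu$. Moreover
$$
\dim_\K\Phi^v_{\alpha,S}\ge\max(1,d-\mu)\ge d/(\mu+1),
$$
so that it suffices to bound $d$ from below.

If $v$ is finite, let $q$ be the least power of $p$ satisfying \eqref{eqq}. Then $c_7\sqrt S\le q\le c_8\sqrt S$. If $d>q$, then \eqref{eqfin} holds. Otherwise Proposition \ref{propmain} gives $d\ge\sqrt S/(c_0c_8D\log S)$, and \eqref{eqfin} holds again.

If $v$ is infinite, let $q=\lceil\sqrt d\,\rceil\le2\sqrt d$. Then $d\le q^2=q\,\Card\cA$, and Proposition \ref{propmain} gives $S\le2c_0Dd^{3/2}\log S$. This proves \eqref{eqinf}.

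The constants $c_i$ are unchanged when $\K$ is enlarged, and so is $c$.
\end{proof}

\section{Upper bounds for the interpolation determinants}\label{secan}

In this section we prove Lemma \ref{leman}. We identify each auxiliary function with the function it represents, and we denote the determinant by $\Delta$.

\subsection{Finite places}

Let $v$ lie above $p$. For a power series $g=\sum_\nu g_\nu t^\nu\in\K_v[[t]]$, put
$$
\|g\|=\sup_\nu|g_\nu|_v\,p^{\nu/2}.
$$
This norm is ultrametric and submultiplicative, and $\|\partial g\|\le\|g\|$. The Taylor coefficients of $g$ at any integer are bounded by $\|g\|$.

Consider the polynomials $\Pi(qt)$, $\Lambda(t)$, $\Lambda(t)/(t+k')$ for $0\le k'<N$, and $\binom tk$ for $k\le2N+N_0$. Each is a product of $O(N)$ factors of norm at most $c_9$, divided by factorials. Since $|k!|_p^{-1}\le p^k$, they all have norm at most $c_{10}^N$.

We split the series defining $\phi(qt+b)$ into three parts:
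$$
\phi_1=\sum_{q\,\nmid\,k+b}\frac{A_k\alpha^k}{qt+k+b},\qquad
\phi_2=\sum_{0\le k'<N}\frac{A_{qk'-b}\,\alpha^{qk'-b}}{q(t+k')},\qquad
\phi_3=\sum_{k'\ge N}\frac{A_{qk'-b}\,\alpha^{qk'-b}}{q(t+k')}.
$$

If $q\nmid k+b$, then $|k+b|_p\ge p/q$. So the coefficient of $t^\nu$ in $1/(qt+k+b)$ has absolute value at most $qp^{-\nu-1}$. Since $A_k\alpha^k\to0$, the part $\phi_1$ is a power series of finite norm, which does not depend on $n$.

The product $\Lambda\phi_2$ is a polynomial, and its norm is at most a bounded multiple of $c_{10}^N$.

We have $|A_k\alpha^k|_v\le e^{-2Gk+o(k)}$. For $j\in\cJ$ and $k'\ge N$, we also have $|j+k'|_p^{-1}\le2k'$. Hence, for large $n$, the coefficients of order $\le S$ of $\phi_3(j+x)$ are bounded by
$$
\max_{k'\ge N}\ q\,(2k')^{S+1}\,|A_{qk'-b}\,\alpha^{qk'-b}|_v\le e^{-GqN}\le p^{-K}.
$$
The last inequality comes from \eqref{eqq}, since $GqN=4Gq^2n\ge In\log p$.

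Consequently, any auxiliary function can be written $f=g+h$, where $g$ is a power series and
$$
\|g\|\le c_{11}^N,\qquad|h_{j,s}|_v\le c_{11}^N\,p^{-K}\quad\text{for }(j,s)\in\cX .
$$
For $f=\binom tk\psi_{q,b,i}$ we take $h=\binom tk\partial^i(\Pi_q\phi_3)$, and for $f=\binom tk\eps_r$ we take $h=0$.

We now write $f=\sum_\nu g_\nu t^\nu+h$ in each column and expand $\Delta$ by multilinearity. In a non-zero term, some number $k$ of columns come from pairwise distinct monomials $t^\nu$, and the other $K-k$ come from remainders $h$. The exponents $\nu$ add up to at least $k(k-1)/2$, and the Taylor coefficients of $t^\nu$ at integers are integers. Such a term is therefore at most
$$
c_{11}^{NK}\,p^{-k(k-1)/4-K(K-k)}\le c_{11}^{NK}\,p^{-K(K-1)/4}.
$$
The ultrametric inequality gives the same bound for $|\Delta|_v$. Since $\frac14\log p\ge\frac14\log2>\frac16$, Lemma \ref{leman} follows in this case.

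\subsection{Infinite places}

On the disk $|t-7n/2|\le3n+1$ we have ${\rm Re}\,t\ge1$ and $|at|\le2N$ for $a\in\cA$. So $\phi(at+b)$ is holomorphic there, and bounded by $\sum_k|A_k\alpha^k|_v$. By \eqref{eqPi}, \eqref{eqbin} and Cauchy's inequality, every auxiliary function $f$ is bounded by $c_{12}^N$ on the disk $|t-7n/2|\le3n$. Hence
$$
f(t)=\sum_{\nu\ge0}f_\nu\Big(\frac{t-7n/2}{3n}\Big)^\nu,\qquad|f_\nu|\le c_{12}^N .
$$
For $j\in\cJ$ and $|x|\le1$, we have $|j+x-7n/2|\le n/2+1\le3n/4$. So the Taylor coefficients at $j$ of the $\nu$-th power in this series are at most $4^{-\nu}$. The Cauchy--Binet formula yields
$$
|\Delta|_v\le K!^2\,c_{12}^{NK}\sum_{0\le\nu_1<\cdots<\nu_K}4^{-\nu_1-\cdots-\nu_K}\le K!^2\,c_{12}^{NK}\,2^K\,4^{-K(K-1)/2}.
$$
Since $\log K!=o(NK)$ as $n\to\infty$, this completes the proof of Lemma \ref{leman}.

\section{Remark on the exponents}\label{secrem}

The conclusion of Proposition \ref{propmain} would give $d\gg S/\log S$ if $q$ could be kept bounded. Two conditions prevent this. At a finite place, \eqref{eqq} requires $q\gg\sqrt S$ in order to make the poles lying in $\Z_p$ negligible. At an infinite place, the zero estimate requires $q\ge\sqrt d$, because we only have about $qS$ independent functions $\partial^i(\phi(at))$ whose Taylor coefficients lie in $\Psi$. We have not been able to relax either condition. Whether $\dim_\K\Phi^v_{\alpha,S}\gg S$ remains open at every place, even for polylogarithms.

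\noindent{\em Key words and phrases.} $G$-functions, $p$-adic polylogarithms, Linear independence, Interpolation determinants, Difference equations.

\medskip
\noindent{\em 2020 Mathematics Subject Classification.} Primary 11J72, 11J61; Secondary 11G55, 39A06.

\end{document}
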